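\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Magnetized chiral crystals without an ansatz\\
-- Exact phase boundaries and the absence of a critical field --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the chiral phases of magnetized quark matter without
prescribing the shape of the condensate. We use the mean-field
Nambu--Jona-Lasinio model at nonzero temperature and its generalized
Ginzburg-Landau expansion. For massive quarks we prove that every
homogeneous critical point at nonzero chemical potential is unstable in
any nonzero magnetic field. The threshold $\sqrt{eB}\simeq50$~MeV obtained
earlier from trial condensates is therefore zero. The proof holds to all
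orders in the field and in the quark mass. An exact sum rule also excludes
every first-order transition between homogeneous phases. In the chiral
limit we find the global minimum over all one-dimensional modulations
along the field and show that all its transitions are continuous. For the
Ginzburg-Landau functional we obtain the phase boundaries in closed form.
The chiral spiral does not fill the broken phase: a twisted kink crystal
survives in a wedge whose tip we locate exactly.
\end{abstract}
\maketitle

\section{Introduction}

Models of dense quark matter often favor a chiral condensate that varies
in space \cite{review}. In the Nambu--Jona-Lasinio (NJL) model a real kink
crystal (RKC) was found numerically to cover the first-order chiral
transition \cite{Nickel2}. The critical point (CP) of that transition is
also a Lifshitz point, both in the chiral limit \cite{Nickel1} and for
massive quarks \cite{BC}.

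A magnetic field $B$ favors a complex condensate, the chiral spiral,
because the spectrum of the lowest Landau level is asymmetric
\cite{Frolov,Tatsumi}. Abuki \cite{Abuki} studied the competition between
the spiral and the RKC with a generalized Ginzburg-Landau (gGL) functional.
By comparing trial condensates he reached two conclusions. In the chiral
limit any field removes the tricritical point and replaces the crystal by
the spiral. A quark mass protects the CP until $\sqrt{eB}$ reaches about
50~MeV.

Other work on the magnetized problem also restricts the condensate.
Nishiyama, Karasawa and Tatsumi \cite{NKT} used the product of an RKC and
a plane wave at zero temperature. They found that it survives in weak
fields and gives way to the spiral at a first-order transition. The
spiral has been extended to massive quarks \cite{YT} and to high orders of
the Ginzburg-Landau expansion \cite{Gyory}. The stability analysis of
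Buballa and Carignano \cite{BC} is for $B=0$. The recent one of Deng
\emph{et al.} \cite{Deng} includes all Landau levels, but treats massless
quarks and scalar fluctuations only.

In this article we remove the ansatz, and both conclusions of
Ref.~\cite{Abuki} change. In Sec.~\ref{sec:spec} we write the free energy
as a linear functional of the Lyapunov exponent of the quark Hamiltonian.
In Sec.~\ref{sec:chiral} we minimize it exactly in the chiral limit. In
Sec.~\ref{sec:mass} we show that the quark mass does not protect the CP
from any field. Spectral variables and finite-gap ground states go back to
the exact solutions of Peierls models \cite{Belokolos,BDK}, and
variational problems that select spectral gaps go back to Lax and
Levermore \cite{LL}. The twisted kink crystal is due to Ba\c{s}ar and Dunne
\cite{BD}. The new elements here are the sharp bound (\ref{eq:bound}), the
phase boundary (\ref{eq:boundary}), the sum rule (\ref{eq:sumrule}), and
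the instability of the CP.

\section{Deriving a spectral form of the free energy}
\label{sec:spec}

We take the two-flavor NJL model with coupling $G$ and current mass $m_q$,
at temperature $T>0$ and quark chemical potential $\mu$. The field lies
along the $z$ axis. We consider a neutral complex mass function
$\Delta(z)$, whose real part is the scalar mass and whose imaginary part
is the $\pi_3$ condensate. It may be any smooth periodic or quasiperiodic
function, and $\av{\cdots}$ is the spatial average.

The quark energies follow from the spectrum $\{\lambda\}$ of
\begin{equation}
H=\begin{pmatrix}-i\partial_z&\Delta\\ \Delta^*&i\partial_z\end{pmatrix}.
\end{equation}
For a flavor of charge $Q_f$ they are $\pm(\lambda^2+2n|Q_fB|)^{1/2}$ in
the Landau level $n\ge1$. In the lowest level they are $\lambda$, for a
suitable orientation of the $z$ axis \cite{Frolov,NKT}. The same
orientation serves both flavors, since the $d$ quark has the opposite sign
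of charge and couples to $\Delta^*$.

For nonreal $\zeta$, let $w(\zeta)$ be $\ln\det(H-\zeta)$ per unit length,
minus its value at $\Delta=0$, and put
$w_\pm(\zeta)=[w(\zeta)\pm w(-\zeta)]/2$. The thermodynamic potential,
measured from $\Delta=0$, is
\begin{equation}
\Omega=\frac{\av{|\Delta|^2}}{4G}-h\av{\re\Delta}
-\sum_f\frac{N_c|Q_fB|}{2\pi}\,T\sum_{j}\sum_{n\ge0}
(2-\delta_{n0})\,w_+(\zeta_{jn})
-\frac{N_c|eB|}{2\pi}\,T\sum_j w_-(\zeta_j).
\label{eq:NJL}
\end{equation}
Here $h=m_q/2G$, $\zeta_j=\mu+i(2j+1)\pi T$ and
$\zeta_{jn}^2=\zeta_j^2-2n|Q_fB|$. The last sum converges and is not
regulated. The sum over $w_+$ is regulated by Pauli-Villars terms, as in
Refs.~\cite{Nickel2,BC}: we shift $\zeta^2\to\zeta^2-k\Lambda^2$ with
weights $1,-3,3,-1$ for $k=0,1,2,3$.

We also treat the gGL functional of Ref.~\cite{Abuki}. In units where the
sixth-order coefficient is one, it reads
\begin{align}
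\Omega_{\rm GL}=\Big\langle&-h\,\re\Delta-b\,\im(\Delta^*\partial_z\Delta)
+\frac{\alpha_2}{2}|\Delta|^2
+\frac{\alpha_4}{4}\big(|\Delta|^4+|\nabla\Delta|^2\big)\nonumber\\
&+\frac16\Big(|\Delta|^6+3|\Delta|^2|\nabla\Delta|^2
+2[\re(\Delta^*\nabla\Delta)]^2+\frac12|\nabla^2\Delta|^2\Big)\Big\rangle ,
\label{eq:GL}
\end{align}
where $b\ge0$ is proportional to $|eB|$.

Let $\D$ denote multiplication by the absolute value of the Fourier
variable conjugate to $\lambda$. Equivalently, $\D f$ is minus the upward
normal derivative of the harmonic extension of $f(\lambda)$ to the upper
half plane. We use three standard facts about $H$ \cite{JM,DJ,GH}.

(i)~The Lyapunov exponent $\gamma(\lambda)$ is bounded and nonnegative.
One has $w(\zeta^*)=w(\zeta)^*$ and
\begin{equation}
w(\zeta)=\frac1{\pi i}\int\frac{\gamma(\lambda)\,d\lambda}{\lambda-\zeta},
\qquad\im\zeta>0 .
\label{eq:herglotz}
\end{equation}

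(ii)~The Thouless formula holds: $\rho=1-\D\gamma$ is $\pi$ times the
density of states. Thus $\rho$ is a nonnegative measure supported on the
spectrum.

(iii)~Any finite union of bounded open intervals with disjoint closures is
the set of gaps of some smooth quasiperiodic $\Delta$, for which $\gamma$
vanishes on the spectrum. The single gap $(s-M,s+M)$ belongs to the spiral
$Me^{2isz}$. Two gaps belong to the twisted kink crystal, which is given in
elliptic functions in Refs.~\cite{BD,BDT} and includes the RKC.

The moments $I_n=\pi^{-1}\int\lambda^n\gamma\,d\lambda$ are the
coefficients of the large-$\zeta$ expansion of $w$. They are evaluated in
Appendix~\ref{app:det}, with the result $\av{|\Delta|^2}=2I_0$ and
\begin{equation}
\Omega_{\rm GL}=-h\av{\re\Delta}+\alpha_2I_0-4bI_1+2\alpha_4I_2+\tfrac83I_4
\label{eq:moments}
\end{equation}
for $\Delta=\Delta(z)$. Apart from the $h$ term, both functionals are
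therefore linear in $w$, and both take the form
\begin{equation}
\Omega=\frac1\pi\int P(\lambda)\gamma(\lambda)\,d\lambda-h\av{\re\Delta}.
\label{eq:linear}
\end{equation}
In the gGL case
\begin{equation}
P(\lambda)=\alpha_2-4b\lambda+2\alpha_4\lambda^2+\tfrac83\lambda^4 .
\label{eq:P}
\end{equation}
In the NJL case $P$ is $1/2G$ plus the loop terms of Eq.~(\ref{eq:NJL})
with $w(\zeta)$ replaced by $-i\,\mathrm{sgn}(\im\zeta)/(\lambda-\zeta)$.
The poles lie at least $\pi T$ from the real axis, and the regulated sums
tend to zero as $|\lambda|\to\infty$. In both cases $P$ is real analytic
and exceeds a positive constant outside a bounded interval. It is the
inverse propagator of the symmetric phase at wavenumber $2\lambda$.

\section{Which condensate wins in the chiral limit?}
\label{sec:chiral}

We first set $h=0$. The task is to minimize the linear functional
(\ref{eq:linear}) under the linear constraints $\gamma\ge0$ and
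$\rho\ge0$. For any compactly supported $U(\lambda)$ with H\"older
continuous derivative, fact (ii) and the symmetry of $\D$ give
\begin{equation}
\pi\Omega=-\int U\,d\lambda+\int(P+\D U)\,\gamma\,d\lambda
+\int U\rho\,d\lambda .
\label{eq:identity}
\end{equation}
We choose $U$ to solve the obstacle problem
\begin{equation}
U\ge0,\qquad P+\D U\ge0,\qquad U\,(P+\D U)=0 .
\label{eq:obstacle}
\end{equation}
Appendix~\ref{app:obs} shows that such a $U$ exists and that its support
is a finite union of intervals. Let $\G$ be the interior of the support.

The last two terms of Eq.~(\ref{eq:identity}) are now nonnegative, so
every condensate obeys
\begin{equation}
\Omega[\Delta]\ge-\frac1\pi\int U\,d\lambda .
\label{eq:bound}
\end{equation}
Take the condensate of fact (iii) whose gaps are $\G$. On $\G$ it has
$\rho=0$, and $P+\D U=0$ there. Off $\G$ it has $\gamma=0$, and $U=0$
there. Both terms vanish, so the bound is attained.
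Appendix~\ref{app:obs} also shows that the minimizing $\gamma$ is unique
and depends continuously on $P$. This gives our first result.

\medskip\noindent
\emph{Result 1. For $h=0$, in both the NJL model and the gGL theory, the
finite-gap condensate with gaps $\G$ minimizes $\Omega$ among all
$\Delta(z)$. The minimum is continuously differentiable in $(T,\mu)$,
respectively in $(\alpha_2,\alpha_4,b)$, and $\av{|\Delta|^2}$ is
continuous. There is no first-order transition in this class.}
\medskip

In particular, a jump between a crystal and a spiral, such as the one
found at $T=0$ with the ansatz of Ref.~\cite{NKT}, cannot occur at $T>0$
once all modulations along the field are admitted.

We now solve the gGL case for $b>0$. In the upper half plane define
\begin{equation}
W(\zeta)=P(\zeta)-\frac1\pi\int\frac{U(\lambda)\,d\lambda}{(\lambda-\zeta)^2},
\qquad\text{so that}\qquad W(\lambda+i0)=P+\D U-iU' .
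\label{eq:W}
\end{equation}
By Eq.~(\ref{eq:obstacle}), $W$ is imaginary on $\G$ and real on the rest
of the axis. So $W^2$ is real on the axis, and by Schwarz reflection it is
a polynomial of degree eight. It vanishes at both ends of each gap. Inside
a gap $W^2=-U'^2$, which has at least a double zero where $U$ is largest.
Each gap uses four zeros, so there are at most two gaps. The ground state
is therefore the symmetric phase, a spiral, or a twisted kink crystal.

The symmetric phase is the ground state exactly when $P\ge0$ everywhere.
Its boundary follows from $P(s)=P'(s)=0$:
\begin{equation}
\alpha_4=\frac bs-\frac83s^2,\qquad\alpha_2=2bs+\frac83s^4,\qquad s>0 .
\label{eq:sym}
\end{equation}
This is the instability line discussed in Ref.~\cite{Abuki}.

A minimizing spiral $Me^{2isz}$ has $s>0$. Its energy is
$P(s)M^2/2+(\alpha_4/4+2s^2)M^4+M^6/6$, which is stationary when
\begin{equation}
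\alpha_4=\frac bs-\frac83s^2-2M^2,\qquad
\alpha_2=2bs+\frac83s^4-\frac43s^2M^2-\frac{bM^2}{s}+M^4 .
\label{eq:spiral}
\end{equation}
For one gap the inequalities in Eq.~(\ref{eq:obstacle}) can be checked by
hand, as we do in Appendix~\ref{app:spiral}. With $u=M/s$, a stationary
spiral is the ground state if and only if
\begin{equation}
\frac{3b}{4s^3}\ge g(u),\qquad
g(u)=\begin{cases}
(t-2)(2t^2-3t+2)\ \text{ with }u^2=2t^2(t-2),&0<u\le\frac52,\\[1ex]
\frac35u^2-\frac14,&u\ge\frac52 .
\end{cases}
\label{eq:g}
\end{equation}
In the first line $2<t\le5/2$. Inserting the case of equality into
Eq.~(\ref{eq:spiral}) gives the curve
\begin{equation}
\alpha_4=-\Big(\frac83+2u^2-\frac43g\Big)\Big(\frac{3b}{4g}\Big)^{2/3},
\qquad
\alpha_2=\Big[u^4-\frac43(1+g)(u^2-2)\Big]\Big(\frac{3b}{4g}\Big)^{4/3}.
\label{eq:boundary}
\end{equation}
Appendix~\ref{app:spiral} shows that its two branches enclose the two-gap
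region.

\medskip\noindent
\emph{Result 2. Let $h=0$ and $b>0$. Among all $\Delta(z)$, the gGL ground
state is symmetric for $\alpha_2$ on or above the line (\ref{eq:sym}). It
is a twisted kink crystal in the open wedge between the branches $u<5/2$
and $u>5/2$ of the curve (\ref{eq:boundary}). Everywhere else it is a
spiral. The tip of the wedge is at}
\begin{equation}
\alpha_4^*=-\frac{21}{2}\Big(\frac{3b}{14}\Big)^{2/3}\simeq-3.76\,b^{2/3},
\qquad
\alpha_2^*=\frac{217}{16}\Big(\frac{3b}{14}\Big)^{4/3}\simeq1.74\,b^{4/3}.
\label{eq:tip}
\end{equation}

The field thus moves the crystal away from the origin but never removes
it. The picture of Ref.~\cite{Abuki}, in which the spiral is the only
broken phase, holds for $\alpha_4\ge\alpha_4^*$ and fails for every
$\alpha_4<\alpha_4^*$. Inside the wedge the band edges $E_1<\dots<E_4$ obey
\begin{equation}
W=\tfrac83(\zeta-a_1)(\zeta-a_2)\prod_{i=1}^4(\zeta-E_i)^{1/2}
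=P+O(\zeta^{-2}),\qquad\int_{E_1}^{E_2}W\,d\lambda=0,
\end{equation}
which are six equations for $E_i$, $a_1$ and $a_2$. As a check, the limits
$u\to0$ and $u\to\infty$ of Eq.~(\ref{eq:boundary}) give
$\alpha_2/\alpha_4^2\to3/8$ and $5/36$. These are the known boundaries of
the RKC at $B=0$ \cite{Nickel1}.

For $\alpha_4\ge0$ the result extends to neutral condensates that are
periodic in three dimensions. Indeed
$\av{|\nabla^2\Delta|^2}\ge\av{|\partial_z^2\Delta|^2}$, and all other
transverse derivatives in Eq.~(\ref{eq:GL}) give nonnegative terms. The
bound (\ref{eq:bound}) can then be applied on each line parallel to the
field.

\section{Quark mass versus $\sigma$--$\pi$ mixing}
\label{sec:mass}

We now take $h>0$ and work with the full potential (\ref{eq:NJL}). The
argument applies equally to Eq.~(\ref{eq:GL}). For constant $\Delta$ only
the $h$ term depends on the phase, so homogeneous minima lie at real
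$\Delta=M>0$. Write $V(M)$ for the homogeneous potential, and consider
\begin{equation}
\Delta=M+a\cos qz+ic\sin qz,\qquad q>0 .
\label{eq:pert}
\end{equation}
Let $\kappa=(M^2-\zeta^2)^{1/2}$ with $\re\kappa>0$. For $a=c=0$ one has
$w=\kappa$, up to a term independent of $M$. To second order in $a$ and
$c$ the change is (Appendix~\ref{app:det})
\begin{equation}
\delta w=\frac{\kappa^2c^2-\zeta^2a^2-q\zeta\,ac}{\kappa\,(q^2+4\kappa^2)} .
\label{eq:dw}
\end{equation}
It follows that
\begin{equation}
\delta\Omega=\tfrac14\big[\Gamma_\sigma(q)\,a^2+\Gamma_\pi(q)\,c^2
-4q\,b(q)\,ac\big],
\label{eq:hessian}
\end{equation}
with coefficients that are even and analytic in $q$. The homogeneous state
is unstable if $\Gamma_\sigma<0$, or if
$\Gamma_\sigma\Gamma_\pi<4q^2b(q)^2$.

We need three properties of these coefficients. The first two are
relations linear in $w$ to which the $h$ term does not contribute. It is
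enough to prove them for one value of $\zeta$, that is, with $V$ replaced
by $\kappa$ and $\Gamma_\sigma$ by
$g_\sigma(q)=-4\zeta^2/[\kappa(q^2+4\kappa^2)]$.

\medskip\noindent
\emph{Stiffness. --} We have
$g_\sigma=-\zeta^2/\kappa^3+\zeta^2q^2/(4\kappa^5)+O(q^4)$, while
$\partial_M^2\kappa=-\zeta^2/\kappa^3$ and
$\partial_M^3\kappa=3M\zeta^2/\kappa^5$. Hence
\begin{equation}
\Gamma_\sigma(q)=V''(M)+\frac{V'''(M)}{12M}\,q^2+O(q^4).
\label{eq:stiff}
\end{equation}
This is the relation found in Ref.~\cite{BC} for $B=0$, now seen to hold
for any $B$.

\medskip\noindent
\emph{Sum rule. --} Let $0\le M_1<M_2$ and $p_0=(M_2^2-M_1^2)^{1/2}$. With
$\Gamma_\sigma$ evaluated at $M_1$,
\begin{equation}
V(M_2)-V(M_1)-(M_2-M_1)V'(M_1)
=\frac2\pi\int_0^{p_0}dp\,\frac{p^2\sqrt{p_0^2-p^2}}{p^2+M_1^2}\,
\Gamma_\sigma(2p).
\label{eq:sumrule}
\end{equation}
To prove it, write $\kappa_i=\kappa(M_i)$ and use
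$-\zeta^2=\kappa_1^2-M_1^2$ to obtain
\[
\frac{p^2g_\sigma(2p)}{p^2+M_1^2}=\frac1{\kappa_1}
\Big[\frac{\kappa_1^2}{p^2+\kappa_1^2}-\frac{M_1^2}{p^2+M_1^2}\Big].
\]
For $\re x>0$,
\[
\frac2\pi\int_0^{p_0}\frac{\sqrt{p_0^2-p^2}}{p^2+x^2}\,dp
=\frac{\sqrt{x^2+p_0^2}-x}{x}.
\]
The right side of Eq.~(\ref{eq:sumrule}) becomes
$\kappa_2-\kappa_1-(M_2-M_1)M_1/\kappa_1$, which equals the left side.

\medskip\noindent
\emph{Mixing. --} The $ac$ term of Eq.~(\ref{eq:dw}) is odd in $\zeta$, so
only the last sum in Eq.~(\ref{eq:NJL}) contributes to $b(q)$. With
$E=(p^2+M^2)^{1/2}$, Appendix~\ref{app:det} gives
\begin{equation}
b(0)=-\frac{N_c|eB|}{8\pi}\,T\sum_j\frac{\zeta_j}{\kappa(\zeta_j)^3}
=\frac{N_c|eB|}{32\pi^2T}\int_0^\infty\frac{dp}{E}
\Big[\mathrm{sech}^2\frac{E-\mu}{2T}-\mathrm{sech}^2\frac{E+\mu}{2T}\Big].
\label{eq:b0}
\end{equation}
This is exact in $B$ and $M$ and independent of $\Lambda$. At $M=0$ it is
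the coupling $b$ of Refs.~\cite{Tatsumi,Abuki}, and in the gGL theory
$b(q)=b$. The integrand has the sign of $\mu$, so $b(0)\ne0$ whenever
$\mu B\ne0$.

\medskip
Suppose now that $M$ is a homogeneous CP, meaning a global minimum of $V$
with $V''(M)=0$. A minimum then also has $V'''(M)=0$, so
Eq.~(\ref{eq:stiff}) gives $\Gamma_\sigma=O(q^4)$. For small $q$,
\begin{equation}
\Gamma_\sigma\Gamma_\pi-4q^2b(q)^2=-4b(0)^2q^2+O(q^4)<0 ,
\end{equation}
however large the pion mass term $\Gamma_\pi(0)=h/M$ may be.

Suppose instead that $V$ has two global minima $M_1<M_2$. The left side of
Eq.~(\ref{eq:sumrule}) vanishes, and the weight on the right is positive.
The function $\Gamma_\sigma$ cannot vanish on an interval, since it is
analytic and positive at large $q$. So $\Gamma_\sigma(q)<0$ for some
$0<q<2p_0$, and the state $M_1$ is unstable.

In either case some state of the form (\ref{eq:pert}) lies strictly below
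every homogeneous state. By continuity it still does so for nearby values
of the parameters.

\medskip\noindent
\emph{Result 3. Consider the NJL model with $m_q>0$, $T>0$ and
$\mu B\ne0$, or the gGL theory with $h>0$ and $b\ne0$. Every critical
point and every first-order transition of the homogeneous phase diagram
lies in the interior of the inhomogeneous region. Wherever the ground
state is homogeneous, it is the unique global minimum of $V$ and has
$V''>0$. The statement about first-order transitions also holds at $B=0$.}
\medskip

The critical field is thus zero. The result includes the additional
transitions and endpoints produced by Landau quantization, such as those
studied in Ref.~\cite{Rechenberger}, insofar as they occur in the
potential (\ref{eq:NJL}). Since the proof exhibits a state of lower
energy, admitting charged or multidimensional condensates cannot alter it.

The gGL theory lets us measure the effect. At a stationary point,
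$\alpha_2=h/M-\alpha_4M^2-M^4$. With $y=q^2$ and $L=\alpha_4/2+M^2+y/6$,
expansion of Eq.~(\ref{eq:GL}) gives
\begin{equation}
\Gamma_\sigma=\frac hM+(y+4M^2)L,\qquad\Gamma_\pi=\frac hM+yL .
\end{equation}
The form (\ref{eq:hessian}) increases with $L$. It therefore has a
negative direction exactly when $L$ is below the larger root of
$\Gamma_\sigma\Gamma_\pi=4b^2y$. This condition reads
\begin{equation}
\alpha_4<F(M,y)\equiv-\frac{2h}{M(y+4M^2)}-2M^2-\frac y3
+\frac{4b^2y}{Mh+\sqrt{M^2h^2+b^2y^2(y+4M^2)}} .
\label{eq:spinodal}
\end{equation}

For $b=0$ put $X=y+4M^2$. Then $-F$ is the sum of two copies of $h/(MX)$,
two copies of $X/6$, and $2M^2/3$. Their product is constant, so $F$ has a
unique maximum, at which the five terms are equal. That point is the CP:
\[
y=0,\qquad M=M_c=(3h/8)^{1/5},\qquad\alpha_4^{\rm CP}=-\tfrac{10}{3}M_c^2 .
\]
The last term of $F$ is at most $4bX^{-1/2}$, and the first is at most
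$-4hX^{-3/2}$. The maximum therefore stays in a compact set and approaches
the CP as $b\to0$. With $M=M_c(1+\epsilon)$ and $y=M_c^2Y$,
\[
\frac{F}{M_c^2}=-\frac{10}3-10\epsilon^2-\frac53\epsilon Y-\frac{Y^2}{12}
+\frac{2b^2}{M_ch}Y+\dots,
\]
where the omitted terms are at least cubic in $(\epsilon,Y,b^2)$. The
maximum is at $\epsilon\simeq-Y/12$ and $Y\simeq72b^2/(M_ch)$, with value
\begin{equation}
\max F=\alpha_4^{\rm CP}+\frac{72\,b^4}{h^2}+O(b^6).
\label{eq:shift}
\end{equation}
For $\alpha_4>\alpha_4^{\rm CP}$ there is only one stationary point with
$M>0$, because each has $V''=2M^2[\alpha_4-F(M,0)]>0$. The unstable state
is then the best homogeneous one, and the inhomogeneous region extends at
least to $\alpha_4=\max F$.

Two features suggest why Ref.~\cite{Abuki} found a threshold. First, the
unstable mode in a weak field has $c/a\simeq2bqM/h\ll1$. The trial states
used there have either $c=0$, which gains nothing from the mixing, or
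$c=a$, which pays the full pion mass term. Second, the shift
(\ref{eq:shift}) is of fourth order in the field. For the weakest field
shown there, $8b=0.2h^{3/5}$, it is about $3\times10^{-5}h^{2/5}$, while
$|\alpha_4^{\rm CP}|\simeq2.25\,h^{2/5}$.

\section{Conclusion and outlook}

We studied magnetized chiral phases by exploiting the linearity of the
free energy in the spectral data of the quarks. For massive quarks, an
arbitrarily weak field places the homogeneous critical point inside an
inhomogeneous phase, and no transition between homogeneous phases remains.
For massless quarks, the minimum over all modulations along the field is a
finite-gap condensate, and all its transitions are continuous. In the gGL
theory this minimum has three phases, with boundaries (\ref{eq:sym}) and
(\ref{eq:boundary}).

These are mean-field results for the functionals (\ref{eq:NJL}) and
(\ref{eq:GL}). They do not cover a sharp momentum cutoff or additional
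interactions, and they are not statements about QCD itself. In a model
whose CP has positive stiffness, $\Gamma_\sigma\simeq Zq^2$, the same
mixing produces a long-wavelength instability once
$4b(0)^2>Z\,\Gamma_\pi(0)$.

Two problems remain open. In the chiral limit we have excluded
multidimensional neutral crystals only in the gGL theory with
$\alpha_4\ge0$, and we have not considered charged condensates. For $h>0$
we have not determined the shape of the inhomogeneous ground state.
Equation~(\ref{eq:spinodal}) gives only part of its domain, because
structures of finite amplitude, such as the chiral soliton lattice
\cite{SS,BY}, can appear before any linear instability.

\appendix

\section{Expansions of the determinant}
\label{app:det}

\noindent\emph{Large $\zeta$. --} For $\im\zeta>0$, let $(\psi_1,\psi_2)$
be the solution of $H\psi=\zeta\psi$ that decays as $z\to+\infty$, and let
$r=\psi_2/\psi_1$. Then $\psi_1'/\psi_1=i(\zeta-\Delta r)$. The function
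$w$ is the excess of the complex decay rate over its free value, so
\[
w=i\av{\Delta r},\qquad 2\zeta r=\Delta^*+ir'+\Delta r^2 .
\]
The expansion $r\simeq\sum_{n\ge1}r_n(2\zeta)^{-n}$ has $r_1=\Delta^*$ and
$r_{n+1}=ir_n'+\Delta\sum_{k=1}^{n-1}r_kr_{n-k}$. Since $\gamma\ge0$, the
Hamburger-Nevanlinna theorem allows a term-by-term comparison with
Eq.~(\ref{eq:herglotz}), and $2^{n+1}I_n=\av{\Delta r_{n+1}}$. Integration
by parts gives the familiar trace formulas
\begin{gather*}
2I_0=\av{|\Delta|^2},\qquad4I_1=\av{\im(\Delta^*\Delta')},\qquad
8I_2=\av{|\Delta|^4+|\Delta'|^2},\\
32I_4=\av{2|\Delta|^6+8|\Delta|^2|\Delta'|^2
+2\re[(\Delta^*\Delta')^2]+|\Delta''|^2}.
\end{gather*}
Equation~(\ref{eq:moments}) follows from
$\re[(\Delta^*\Delta')^2]=2[\re(\Delta^*\Delta')]^2-|\Delta|^2|\Delta'|^2$.

\medskip\noindent
\emph{Small amplitude. --} For $\Delta=M+\delta\sigma+i\delta\pi$ we have
$\delta H=\delta\sigma\,\tau_1-\delta\pi\,\tau_2$, with Pauli matrices
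$\tau_i$. The unperturbed resolvent is $N_p/(p^2+\kappa^2)$, where
$N_p=p\tau_3+M\tau_1+\zeta$. The second-order term of $w$ is
$-\frac12\mathrm{Tr}[((H-\zeta)^{-1}\delta H)^2]$ per unit length. With
$p'=p+q$ the traces are
\begin{gather*}
\mathrm{tr}\,N_{p'}\tau_1N_p\tau_1=-2(pp'+\kappa^2)+4M^2,\qquad
\mathrm{tr}\,N_{p'}\tau_2N_p\tau_2=-2(pp'+\kappa^2),\\
\mathrm{tr}\,N_{p'}\tau_1N_p\tau_2=2i\zeta q .
\end{gather*}
We use $2(pp'+\kappa^2)=(p^2+\kappa^2)+(p'^2+\kappa^2)-q^2$ and
\[
\int\frac{dp}{2\pi}\frac1{p^2+\kappa^2}=\frac1{2\kappa},\qquad
J\equiv\int\frac{dp}{2\pi}\frac1{(p^2+\kappa^2)(p'^2+\kappa^2)}
=\frac1{\kappa(q^2+4\kappa^2)} .
\]
For the perturbation (\ref{eq:pert}) this gives
\[
\delta w=\frac{a^2}4\Big[\frac1\kappa-(q^2+4M^2)J\Big]
+\frac{c^2}4\Big[\frac1\kappa-q^2J\Big]-q\zeta J\,ac,
\]
which is Eq.~(\ref{eq:dw}). To obtain Eq.~(\ref{eq:b0}), write
$\kappa^{-3}=(4/\pi)\int_0^\infty dp\,(E^2-\zeta^2)^{-2}$ and apply
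$-(2E)^{-1}\partial_E$ to the symmetric sum
\[
T\sum_j\frac{\zeta_j}{E^2-\zeta_j^2}
=\frac14\Big[\tanh\frac{E-\mu}{2T}-\tanh\frac{E+\mu}{2T}\Big].
\]

\section{Solution of the obstacle problem}
\label{app:obs}

We assume only that $P$ is real analytic and that $P\ge\varepsilon>0$ for
$|\lambda|\ge\ell$.

\medskip\noindent
\emph{Existence. --} Minimize $\frac12(U,\D U)+\int PU\,d\lambda$ over
nonnegative $U\in H^{1/2}(\mathbb R)$ supported in $[-R,R]$, where
\begin{equation}
(f,\D k)=\frac1{2\pi}\iint
\frac{[f(\lambda)-f(\lambda')][k(\lambda)-k(\lambda')]}
{(\lambda-\lambda')^2}\,d\lambda\,d\lambda' .
\label{eq:form}
\end{equation}
The functional is strictly convex and coercive, so it has a unique
minimizer $U$.

This minimizer lies below any nonnegative $\bar U\in H^{1/2}$ with
$P+\D\bar U\ge0$. Indeed, let $v=\max(U-\bar U,0)$. Since $U-v$ is
admissible, $(v,P+\D U)\le0$, and so $(v,\D(U-\bar U))\le0$. By
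Eq.~(\ref{eq:form}) the left side is at least $(v,\D v)$. Hence $v=0$.

To construct $\bar U$, let
$f_d(\lambda)=\int_{|\lambda|}^d\sqrt{d^2-t^2}\,dt/t$ for $|\lambda|<d$,
and $f_d=0$ elsewhere. The function $\sqrt{\zeta^2-d^2}/\zeta-1$ decays at
infinity and has imaginary part $-f_d'$ on the axis. Its real part is
therefore $\D f_d$, which shows that $\D f_d\ge\pi d\,\delta(\lambda)-1$.
Let $\eta$ be a smooth, compactly supported probability density that is
positive on $[-\ell,\ell]$. Then $\bar U=\varepsilon f_d*\eta$ obeys
$P+\D\bar U\ge P-\varepsilon+\varepsilon\pi d\,\eta\ge0$ for large $d$.

The support of $U$ is thus bounded independently of $R$. For large $R$ the
minimizer does not depend on $R$ and solves Eq.~(\ref{eq:obstacle}) on the
whole line. The same comparison shows that $U$ increases when $P$
decreases.

\medskip\noindent
\emph{Finitely many gaps. --} Let $\Pi$ be a real primitive of $P$.
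Subtract $\im\Pi(\zeta)$ from the harmonic extension of $U$. Near the axis
the result is harmonic, with boundary value $U$ and outward normal
derivative $P+\D U$. By Eq.~(\ref{eq:obstacle}) it solves the Signorini
problem with zero obstacle. Such a solution has a H\"older continuous
gradient up to the boundary \cite{Caffarelli,PSU}.

Hence $W$ in Eq.~(\ref{eq:W}) is continuous up to the axis. As $W^2$ is
real there, it continues analytically across. It is nonzero at large
$|\lambda|$, so it has finitely many real zeros. Each endpoint of a
component of $\{U>0\}$ is such a zero, and therefore $\G$ is a finite
union of intervals. Apart from finitely many points, $U>0$ on $\G$ and
$P+\D U>0$ off $\G$.

\medskip\noindent
\emph{Uniqueness. --} Let $\gamma_0$ belong to the condensate with gaps
$\G$. Let $\gamma\ge0$ be any bounded integrable function with
$\rho=1-\D\gamma\ge0$ that attains the bound. By Eq.~(\ref{eq:identity}),
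$\gamma=0$ almost everywhere off $\G$, and on $\G$ the measure $\rho$
consists of at most finitely many point masses. A point mass would make
$\gamma$ diverge logarithmically to $-\infty$, so $\rho=0$ on $\G$.

Thus $\gamma-\gamma_0$ vanishes off $\G$ and $\D(\gamma-\gamma_0)$
vanishes on $\G$. Its harmonic extension, reflected evenly across $\G$, is
bounded and harmonic on the plane cut along $\mathbb R\setminus\G$. It
vanishes on the cuts, except possibly at their finitely many endpoints. By
the maximum principle $\gamma=\gamma_0$.

\medskip\noindent
\emph{Continuity. --} Let the parameters converge, so that $P_k\to P$
locally uniformly with common $\varepsilon$ and $\ell$. By the
construction of $\bar U$, the minimizers $\gamma_k$ are supported in a
common interval $[-R,R]$. Inside it,
$\D\gamma_k\le1=\D\sqrt{R^2-\lambda^2}$, so $\gamma_k\le R$ by the maximum
principle. Any weak limit $\gamma$ satisfies $\gamma\ge0$,
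$\D\gamma\le1$ and
\[
\int P\gamma=\lim\int P_k\gamma_k\le\lim\int P_k\gamma_0=\int P\gamma_0 .
\]
By uniqueness, $\gamma_k\to\gamma_0$ weakly. The difference between the
two minima lies between $\pi^{-1}\int(P_k-P)\gamma_k$ and
$\pi^{-1}\int(P_k-P)\gamma_0$. For any parameter $\theta$ we therefore have
$\partial_\theta\Omega_{\min}=\pi^{-1}\int\gamma_0\,\partial_\theta P\,
d\lambda$. This is continuous, and so is $\av{|\Delta|^2}=2I_0$.

\section{Boundary of the spiral phase}
\label{app:spiral}

\noindent\emph{The one-gap conditions. --} Let $\G=(s-M,s+M)$ and
$x=\zeta-s$. The function $W/\sqrt{x^2-M^2}$ is real on the axis, and its
singularities at $x=\pm M$ are removable. It is therefore a cubic
polynomial. Matching $W=P+O(\zeta^{-2})$ yields Eq.~(\ref{eq:spiral}) and,
with $\beta=3b/4s$,
\[
W=\tfrac83\,x\,\varphi(x)\sqrt{x^2-M^2},\qquad
\varphi(x)=(x+2s)^2+\beta-M^2-\frac{sM^2}{x}.
\]
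Integrating $U'=-\im W$ across the gap gives
\[
U=\tfrac8{15}(M^2-x^2)^{3/2}\chi(x),\qquad
\chi(x)=\big(x+\tfrac52s\big)^2+\tfrac5{12}s^2+\tfrac53\beta-M^2 .
\]
Conversely, these formulas define a pair obeying Eq.~(\ref{eq:W}) for
every stationary spiral. By the bound (\ref{eq:bound}) and uniqueness, the
spiral is the ground state if and only if $\varphi\ge0$ for $|x|\ge M$ and
$\chi\ge0$ for $|x|\le M$.

For $x\ge M$ we have $\varphi\ge3sM+4s^2+\beta>0$. For $x\le-M$ the
function $\varphi$ is convex, with $\varphi'(-M)=5s-2M$. Moreover
$\chi(-M)=\frac53\varphi(-M)$. There are two cases.

If $M\ge5s/2$, the least value of $\varphi$ on $x\le-M$ is at $-M$, so the
condition on $\chi$ implies the one on $\varphi$. The minimum of $\chi$ is
at $x=-5s/2$, and it is nonnegative when $\beta\ge3M^2/5-s^2/4$.

If $M\le5s/2$, the least value of $\chi$ on the gap is at $-M$, so only
$\varphi$ matters. Its minimum is at $x=-ts$ with $M^2=2t^2(t-2)s^2$, and
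it is nonnegative when $\beta\ge(t-2)(2t^2-3t+2)s^2$. This proves
Eq.~(\ref{eq:g}).

\medskip\noindent
\emph{The shape of the wedge. --} Let $A(u)$ be the value of $\alpha_4$ in
Eq.~(\ref{eq:boundary}). At fixed $u$, the expression
$\alpha_4=b/s-(8/3+2u^2)s^2$ decreases with $s$. Condition (\ref{eq:g}) is
therefore equivalent to $\alpha_4\ge A(u)$.

For $u\le5/2$ we have $-A\propto Ng^{-2/3}$ with $N=t^3+t^2-8t+6$, and
\[
3g\frac{dN}{dt}-2N\frac{dg}{dt}=t(3t-4)(2t-5)(t^2-2t+4),
\]
which is negative for $2<t<5/2$. For $u\ge5/2$ we have $g\ge7/2$ and
$-A\propto(\frac72+2g)g^{-2/3}$, which increases with $g$. So $A$ rises
from $-\infty$ to a single maximum at $u=5/2$ and then falls to $-\infty$.
The maximum is the point (\ref{eq:tip}).

Now fix $\alpha_4$. By Eq.~(\ref{eq:spiral}) the stationary spirals with
$s>0$ form one family, along which $M$ and $u$ increase together from $0$
to $\infty$. The value of $\alpha_2$ varies continuously from the line
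(\ref{eq:sym}) to $-\infty$. Lowering $\alpha_2$ raises $U$ and enlarges
$\G$, so among those spirals that are ground states $\alpha_2$ strictly
decreases with $u$.

If $\alpha_4\ge\alpha_4^*$, every member of the family is a ground state,
and spirals fill the broken phase. If $\alpha_4<\alpha_4^*$, the equation
$A(u)=\alpha_4$ has two roots $u_-<5/2<u_+$, and exactly the members with
$u_-<u<u_+$ fail. For $\alpha_2(u_+)<\alpha_2<\alpha_2(u_-)$ the ground
state is then neither symmetric nor a spiral, so it has two gaps. This
completes the proof of Result~2.

\begin{thebibliography}{99}
\bibitem{review} M.~Buballa and S.~Carignano,
Prog. Part. Nucl. Phys. \textbf{81}, 39 (2015).
\bibitem{Nickel2} D.~Nickel, Phys. Rev. D \textbf{80}, 074025 (2009).
\bibitem{Nickel1} D.~Nickel, Phys. Rev. Lett. \textbf{103}, 072301 (2009).
\bibitem{BC} M.~Buballa and S.~Carignano,
Phys. Lett. B \textbf{791}, 361 (2019), arXiv:1809.10066.
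\bibitem{Frolov} I.~E.~Frolov, V.~Ch.~Zhukovsky, and K.~G.~Klimenko,
Phys. Rev. D \textbf{82}, 076002 (2010).
\bibitem{Tatsumi} T.~Tatsumi, K.~Nishiyama, and S.~Karasawa,
Phys. Lett. B \textbf{743}, 66 (2015).
\bibitem{Abuki} H.~Abuki,
Phys. Rev. D \textbf{98}, 054006 (2018), arXiv:1808.05767.
\bibitem{NKT} K.~Nishiyama, S.~Karasawa, and T.~Tatsumi,
Phys. Rev. D \textbf{92}, 036008 (2015), arXiv:1505.01928.
\bibitem{YT} R.~Yoshiike and T.~Tatsumi,
Phys. Rev. D \textbf{92}, 116009 (2015).
\bibitem{Gyory} W.~Gyory and V.~de~la~Incera, arXiv:2203.14209.
\bibitem{Deng} K.~Deng, B.~Feng, T.~Wei, and S.~Yuan, arXiv:2611.11795.
\bibitem{Belokolos} E.~D.~Belokolos,
Teor. Mat. Fiz. \textbf{45}, 268 (1980).
\bibitem{BDK} S.~A.~Brazovskii, I.~E.~Dzyaloshinskii, and I.~M.~Krichever,
Sov. Phys. JETP \textbf{56}, 212 (1982).
\bibitem{LL} P.~D.~Lax and C.~D.~Levermore,
Commun. Pure Appl. Math. \textbf{36}, 253 (1983).
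\bibitem{BD} G.~Ba\c{s}ar and G.~V.~Dunne,
Phys. Rev. Lett. \textbf{100}, 200404 (2008);
Phys. Rev. D \textbf{78}, 065022 (2008).
\bibitem{JM} R.~Johnson and J.~Moser,
Commun. Math. Phys. \textbf{84}, 403 (1982).
\bibitem{DJ} C.~De~Concini and R.~A.~Johnson,
Ergodic Theory Dynam. Systems \textbf{7}, 1 (1987).
\bibitem{GH} F.~Gesztesy and H.~Holden, \emph{Soliton Equations and Their
Algebro-Geometric Solutions}, Vol.~I (Cambridge University Press, 2003).
\bibitem{BDT} G.~Ba\c{s}ar, G.~V.~Dunne, and M.~Thies,
Phys. Rev. D \textbf{79}, 105012 (2009), arXiv:0903.1868.
\bibitem{Rechenberger} S.~Rechenberger, arXiv:1612.07541.
\bibitem{SS} D.~T.~Son and M.~A.~Stephanov,
Phys. Rev. D \textbf{77}, 014021 (2008).
\bibitem{BY} T.~Brauner and N.~Yamamoto,
J. High Energy Phys. 04 (2017) 132.
\bibitem{Caffarelli} L.~A.~Caffarelli,
Commun. Partial Differential Equations \textbf{4}, 1067 (1979).
\bibitem{PSU} A.~Petrosyan, H.~Shahgholian, and N.~Uraltseva,
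\emph{Regularity of Free Boundaries in Obstacle-Type Problems}
(American Mathematical Society, 2012), Chap.~9.
\end{thebibliography}
\end{document}
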